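# Large deviations for quantum spin systems by deleting one interaction at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Netočný and Redig proved that, in a high-temperature quantum Gibbs state, averages of a one-site observable have an analytic generating function and satisfy a large deviation principle and a central limit theorem. We give a short proof under their own smallness condition. It uses no polymers, no cluster expansion and no counting of connected sets. One induction on a two-term recursion bounds the cost of deleting an interaction term, and the textbook argument for the existence of the pressure then applies.

## 1. The theorem and its history

### Setting

Let $M$ be the algebra of complex $q\times q$ matrices; subalgebras are covered by inclusion. For finite $S\subset\mathbb Z^d$ put $\mathcal U_S=\bigotimes_{x\in S}M$. Let $\tau$ be the normalized trace on $\mathcal U=\bigcup_S\mathcal U_S$.

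Let $\Phi\ne0$ be a translation-invariant potential, with $\Phi(B)=\Phi(B)^*\in\mathcal U_B$ for finite nonempty $B$. Assume that for some $\varepsilon>0$,
$$
\|\Phi\|_\varepsilon:=\sum_{B\ni0}e^{\varepsilon|B|}\|\Phi(B)\|<\infty .
$$
This is the most general class treated in [NR], and it contains all finite-range potentials. Fix $a>0$, $\kappa>1$ and $\beta_0>0$ such that
$$
\sum_{B\ni0}(\kappa e^{2a})^{|B|}\bigl(e^{\beta_0\|\Phi(B)\|}-1\bigr)\le a. \tag{H}
$$
One can always take $a=\varepsilon/3$, $\kappa=e^{a}$ and $\beta_0=\log(1+a)/\|\Phi\|_\varepsilon$, because convexity then gives $e^{\beta_0\|\Phi(B)\|}-1\le a\|\Phi(B)\|/\|\Phi\|_\varepsilon$.

For $0\le\beta<\beta_0$ put
$$
H_V=\sum_{B\subseteq V}\Phi(B),\qquad
\omega_V(A)=\frac{\tau(Ae^{-\beta H_V})}{\tau(e^{-\beta H_V})},\qquad
\omega=\lim_{V\uparrow\mathbb Z^d}\omega_V .
$$
As in [NR], the translation-invariant state $\omega$ is defined by this limit. For completeness, the appendix checks that the limit exists.

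Given $X=X^*\in M$, $X\ne0$, let $X_x$ be its copy at site $x$ and let $X_\Lambda=\sum_{x\in\Lambda}X_x$. As in [NR], limits in $\Lambda$ are taken in the sense of van Hove: for each finite $K$, the fraction of sites $x\in\Lambda$ with $x+K\not\subseteq\Lambda$ tends to zero. Put
$$
\delta=\frac{\arccos(1/\kappa)}{\|X\|},\qquad \Sigma=\{z\in\mathbb C:|\operatorname{Im}z|<\delta\}.
$$
For a zero-free analytic function on $\Sigma$ with value $1$ at $0$, "$\log$" denotes the analytic logarithm vanishing at $0$. We write $\operatorname{Log}$ for the principal branch.

**Theorem.** *For every $0\le\beta<\beta_0$ and every such $X$, the following hold.*

1. *The function $\omega(e^{zX_\Lambda})$ has no zeros in $\Sigma$, and*
$$F_\Lambda(z)=|\Lambda|^{-1}\log\omega(e^{zX_\Lambda})$$
*converges uniformly on $\Sigma$ to an analytic function $F$. Replacing $\omega$ by $\omega_\Lambda$ gives the same limit.*

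2. *The laws $\mathbb P_\Lambda$ of $X_\Lambda/|\Lambda|$ in the state $\omega$ satisfy the large deviation principle with rate function $I(\xi)=\sup_{t\in\mathbb R}(t\xi-F(t))$. That is, for closed $C$ and open $O$,*
$$
\limsup_\Lambda\frac{\log\mathbb P_\Lambda(C)}{|\Lambda|}\le-\inf_CI,\qquad
\liminf_\Lambda\frac{\log\mathbb P_\Lambda(O)}{|\Lambda|}\ge-\inf_OI .
$$

3. *Let $W_\Lambda=|\Lambda|^{-1/2}\sum_{x\in\Lambda}(X_x-\omega(X_0))$ and $\sigma^2=F''(0)$. Then $\omega(e^{itW_\Lambda})\to e^{-\sigma^2t^2/2}$ for all real $t$. Moreover $\sigma^2>0$, unless $X$ is a multiple of the identity, in which case $W_\Lambda=0$.*

### Previous proofs

The theorem is due to Netočný and Redig [NR]. They rewrite a tilted partition function as a polymer gas, bound sums over connected families of interaction terms, and invoke the Kotecký–Preiss theorem [KP]. They then compare two cluster expansions to control the boundary. De Roeck, Maes, Netočný and Schütz [DMNS] use the same expansion to show that the joint law of the $X_x$ is Gibbsian.

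Two approaches avoid cluster expansions, but each gives only part of the theorem.

- Lenci and Rey-Bellet [LR] prove that $F(t)$ exists for real $t$, using imaginary-time dynamics and the perturbation theory of KMS states. They do not obtain smoothness for noncommuting observables.
- Ogata and Rey-Bellet [OR] prove the large deviation principle by subadditivity, starting from a decoupling inequality that rests on Araki's perturbation theory. This gives neither analyticity nor the central limit theorem.

More recent high-temperature analyticity results [NF, MM, PZC, KYL] also use cluster expansions. Harrow, Mehraban and Soleimanifar [HMS] prove that the partition function is zero-free by induction on sites. Each step of their induction still expands over connected sets of terms, and those sets must be counted.

### What is new

The contribution is the proof. The lemma in Section 2 replaces the polymer representation, the counting estimate and the Kotecký–Preiss theorem together. It also shows that boundary terms are negligible, so the classical pressure argument, which [NR, §5] sets aside, works after all. Beyond elementary analysis, the only result we quote is the Gärtner–Ellis theorem, which [NR] uses for the same purpose.

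Nothing is lost in the constants. The condition in [NR, §6.3] for a strip of half-width $\delta'$ is exactly (H) with $1/\kappa=2-e^{\delta'\|X\|}$. Since $\cos u\ge 2-e^u$ for $u\ge0$, our strip contains theirs. We also obtain $\sigma^2>0$ for all nonscalar $X$ on the whole range $\beta<\beta_0$, whereas the argument in [NR] takes $\beta$ smaller for this purpose.

### Sources of the ideas

The induction is modelled on the Lovász local lemma [EL] and on Dobrushin's treatment of polymer gases [D]; see [SS] for the link between them. Here it is applied directly to the noncommuting terms of the Hamiltonian. The quantities it controls are finite differences in the interaction terms. Such differences appear as polymer weights in [NF], following Park.

Barvinok [Ba] gives other inductive zero-freeness proofs for classical systems. A tree recursion with factors $(1+\eta)/(1-\eta)$, like those below, appears in Kiani's work on separability for Pauli Hamiltonians [K]. Step 4 below is Bryc's argument [Br], and Step 5 uses the idea behind Marcinkiewicz's theorem [Ma]; compare [MS].

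## 2. The deletion lemma

Call a linear functional $\varphi$ on $\mathcal U$ a *$\kappa$-product functional* if $\varphi(1)=1$ and
$$
\varphi(AA')=\varphi(A)\varphi(A'),\qquad |\varphi(A)|\le\kappa^{|S|}\|A\|
$$
whenever $A\in\mathcal U_S$, $A'\in\mathcal U_{S'}$ and $S\cap S'=\varnothing$. Positivity is not required.

**Lemma.** *Let $\varphi$ be a $\kappa$-product functional. Let $h_j\in\mathcal U_{S_j}$, $j\in J$, be finitely many operators, with $S_j\neq\varnothing$. Put*
$$
p_j=\kappa^{|S_j|}\bigl(e^{\|h_j\|}-1\bigr),\qquad y_j=e^{2a|S_j|}p_j,
$$
*and assume that $\sum_{j:\,S_j\ni x}y_j\le a$ for every site $x$. For $E\subseteq J$ let $Z(E)=\varphi\bigl(\exp\sum_{j\in E}h_j\bigr)$. Then $Z(E)\neq0$, and for $j\notin E$,*
$$
\left|\frac{Z(E\cup j)}{Z(E)}-1\right|\le1-e^{-y_j},
\qquad
\left|\operatorname{Log}\frac{Z(E\cup j)}{Z(E)}\right|\le y_j . \tag{1}
$$

**Proof.** For disjoint $D,E\subseteq J$, keep only those words of the exponential series for $Z(D\cup E)$ in which every letter of $D$ occurs:
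$$
Z(D\,|\,E)=\sum_{n\ge0}\frac1{n!}
\sum_{\substack{j_1,\dots,j_n\in D\cup E\\ D\subseteq\{j_1,\dots,j_n\}}}
\varphi(h_{j_1}\cdots h_{j_n}).
$$
The series converges absolutely, and $Z(\varnothing\,|\,E)=Z(E)$. A further letter $j\notin D\cup E$ either occurs in a word or does not, so
$$
Z(D\,|\,E\cup j)=Z(D\,|\,E)+Z(D\cup j\,|\,E). \tag{2}
$$

Let $E[D]$ be the set of $l\in E$ for which $S_l$ meets $\bigcup_{k\in D}S_k$, and define
$$
m(D,E)=\prod_{k\in D}p_k\prod_{l\in E[D]}e^{2y_l},\qquad \eta_j=1-e^{-y_j}.
$$
Adding $j\notin D\cup E$ to $D$ enlarges $E[D]$ only by indices $l\ne j$ with $S_l\cap S_j\neq\varnothing$. Their $y_l$ sum to at most $|S_j|(a-y_j)$. Since $p_je^{2|S_j|(a-y_j)}\le y_je^{-y_j}\le\eta_j$, we get
$$
m(D\cup j,E)\le\eta_j\,m(D,E). \tag{3}
$$

We now prove, by induction on $|E|$ and for all $D$ disjoint from $E$, that
$$
|Z(D\,|\,E)|\le m(D,E)\,|Z(E)|. \tag{4}
$$

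*Case 1: $E[D]=\varnothing$.* This includes the base case $E=\varnothing$. The operators indexed by $D$ commute with those indexed by $E$, and $\varphi$ factorizes between the two groups. Two words of lengths $n$ and $n'$ can be interleaved in $(n+n')!/(n!\,n'!)$ ways, so $Z(D\,|\,E)=Z(D\,|\,\varnothing)Z(E)$. Bounding each operator by its norm gives
$$
|Z(D\,|\,\varnothing)|\le\prod_{k\in D}\Bigl(\kappa^{|S_k|}\sum_{n\ge1}\frac{\|h_k\|^n}{n!}\Bigr)=m(D,E).
$$

*Case 2: there is some $j\in E[D]$.* Put $E'=E\setminus j$. Apply (2), the induction hypothesis and (3), first with $D$ and then with $\varnothing$ in place of $D$:
$$
|Z(D\,|\,E)|\le(1+\eta_j)\,m(D,E')\,|Z(E')|,\qquad
|Z(E)|\ge(1-\eta_j)\,|Z(E')|.
$$
Now $(1+\eta_j)/(1-\eta_j)\le e^{2y_j}$ and $e^{2y_j}m(D,E')=m(D,E)$. This proves (4).

Finally, (2), (4) and (3) give
$$|Z(E\cup j)-Z(E)|=|Z(\{j\}\,|\,E)|\le\eta_j|Z(E)|.$$
Since $Z(\varnothing)=1$ and $\eta_j<1$, no $Z(E)$ vanishes, and the first bound in (1) holds. The second follows from $|\operatorname{Log}(1+w)|\le-\log(1-|w|)$. ∎

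## 3. Proof of the theorem

### Step 1. The cost of deleting terms

For $z=t+iu\in\Sigma$ we have
$$\operatorname{Re}\tau(e^{zX})=\tau\bigl(e^{tX}\cos(uX)\bigr)\ge\kappa^{-1}\tau(e^{tX})>0.$$
We may therefore define
$$
f(z)=\log\tau(e^{zX}),\qquad
\varphi_z(A)=\frac{\tau(e^{zX_\Lambda}A)}{\tau(e^{zX})^{|\Lambda|}} .
$$
The functional $\varphi_z$ is a tensor product of normalized one-site functionals. If $A\in\mathcal U_S$ and $T=S\cap\Lambda$, then, since $e^{tX_T}$ is positive and $e^{iuX_T}$ is unitary,
$$
|\varphi_z(A)|=\frac{|\tau(e^{tX_T}e^{iuX_T}A)|}{|\tau(e^{zX})|^{|T|}}
\le\frac{\tau(e^{tX})^{|T|}}{|\tau(e^{zX})|^{|T|}}\|A\|\le\kappa^{|S|}\|A\|.
$$
So $\varphi_z$ is a $\kappa$-product functional.

Let $V\supseteq\Lambda$ be finite, and let $P(V)$ be the family of its nonempty subsets. By (H), the lemma applies to $\varphi_z$ and the operators $h_B=-\beta\Phi(B)$, $B\in P(V)$, with
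$$y_B=(\kappa e^{2a})^{|B|}\bigl(e^{\beta\|\Phi(B)\|}-1\bigr).$$
Write $Z_z(E)$ for the resulting quantities. Let $G_\Lambda(E)$ be the analytic function $z\mapsto\log\bigl(Z_z(E)/Z_0(E)\bigr)$ on $\Sigma$. By the definitions,
$$
\log\omega_V(e^{zX_\Lambda})=|\Lambda|f+G_\Lambda(P(V)). \tag{5}
$$
Adding $B$ to $E$ changes $G_\Lambda(E)$ by the principal logarithm in (1), minus its value at $z=0$. Hence, everywhere on $\Sigma$,
$$
|G_\Lambda(E)-G_\Lambda(E')|\le2\sum_{B\in E\setminus E'}y_B\qquad(E'\subseteq E). \tag{6}
$$
In particular, deleting all sets that meet $\Lambda$ makes $Z_z$ independent of $z$, so
$$
|G_\Lambda(P(V))|\le2a|\Lambda|. \tag{7}
$$

### Step 2. Existence and analyticity of $F$

Fix a cube $Q$ and tile $\mathbb Z^d$ by its translates. Let $Q_1,\dots,Q_N$ be the tiles contained in $\Lambda$. They leave $r=|\Lambda|-N|Q|$ sites of $\Lambda$ uncovered, and $r/|\Lambda|\to0$ by the van Hove property. Put
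$$
g_Q=\frac{G_Q(P(Q))}{|Q|},\qquad
b_Q=\frac1{|Q|}\sum_{\substack{B\cap Q\ne\varnothing\\ B\not\subseteq Q}}y_B .
$$
By (7), $|g_Q|\le2a$. By dominated convergence,
$$
b_Q\le\sum_{B\ni0}y_B\,\frac{|\{x\in Q:x+B\not\subseteq Q\}|}{|Q|}\longrightarrow0
\qquad\text{as }|Q|\to\infty .
$$

Delete from $P(V)$ every set that meets $\Lambda$ and lies in none of the $Q_k$. What remains is
$$E'=P(Q_1)\cup\dots\cup P(Q_N)\cup P(V\setminus\Lambda).$$
Factorization and translation invariance give $G_\Lambda(E')=N|Q|\,g_Q=(|\Lambda|-r)g_Q$.

A deleted set either contains an uncovered site, or meets some $Q_k$ without lying in it. The deleted $y_B$ therefore sum to at most $ar+|\Lambda|b_Q$. By (5) and (6),
$$
\sup_{\Sigma}\Bigl|\frac1{|\Lambda|}\log\omega_V(e^{zX_\Lambda})-f-g_Q\Bigr|
\le2b_Q+\frac{4ar}{|\Lambda|}\qquad\text{for all }V\supseteq\Lambda. \tag{8}
$$

Now let $V\uparrow\mathbb Z^d$ with $\Lambda$ fixed. Since $\mathcal U_\Lambda$ is finite-dimensional, $\omega_V(e^{zX_\Lambda})\to\omega(e^{zX_\Lambda})$ locally uniformly in $z$. By (5) and (7), the limit has no zeros in $\Sigma$, so the logarithms converge too. Thus (8) also holds with $\omega$ in place of $\omega_V$.

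Choosing first $Q$ and then $\Lambda$ large shows that $F_\Lambda$ is uniformly Cauchy on $\Sigma$. Its limit $F=f+\lim_Q g_Q$ is therefore analytic, and
$$
|F-f|\le2a . \tag{9}
$$
Taking $V=\Lambda$ in (8) gives the same limit for $\omega_\Lambda$. This proves part 1.

### Step 3. Large deviations

We use the following case of the Gärtner–Ellis theorem [DZ, Theorem 2.3.6]. Let $\mu_n$ be probability measures on $\mathbb R$ and let $v_n\to\infty$. Suppose that $v_n^{-1}\log\int e^{v_nt\xi}\,d\mu_n(\xi)$ converges for every real $t$ to a finite, differentiable function. Then $(\mu_n)$ satisfies the large deviation principle at speed $v_n$, and the rate function is the Legendre transform of the limit.

By part 1, this applies to $\mathbb P_\Lambda$ with speed $|\Lambda|$. This proves part 2.

### Step 4. The central limit theorem

We have $F_\Lambda(0)=0$ and $F_\Lambda'(0)=\omega(X_0)$. By part 1 and Cauchy's estimates, $F_\Lambda''(0)\to\sigma^2$, and the $F_\Lambda'''$ are uniformly bounded near $0$. With $z=it|\Lambda|^{-1/2}$, Taylor's formula gives
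$$
\omega(e^{itW_\Lambda})
=\exp\bigl(|\Lambda|\,[F_\Lambda(z)-zF_\Lambda'(0)]\bigr)
=\exp\Bigl(-\tfrac12t^2F_\Lambda''(0)+O(|\Lambda|^{-1/2})\Bigr)
\longrightarrow e^{-\sigma^2t^2/2}.
$$

### Step 5. The variance is positive

Suppose that $X$ is not scalar. By (9), $F(t)/t$ tends to the largest eigenvalue of $X$ as $t\to+\infty$, and to the smallest as $t\to-\infty$. So $F$ is not affine, and
$$F(z)=F'(0)z+cz^k+O(|z|^{k+1})$$
for some $k\ge2$ and some real $c\neq0$.

The inequality $|\omega(e^{zX_\Lambda})|\le\omega(e^{(\operatorname{Re}z)X_\Lambda})$ gives $\operatorname{Re}F(z)\le F(\operatorname{Re}z)$. Put $z=\rho e^{i\theta}$ and let $\rho\downarrow0$. The linear terms cancel, leaving
$$
c\cos k\theta\le c\cos^k\theta\qquad\text{for all }\theta .
$$
The choice $\theta=\pi/k$ forces $c>0$. The choice $\theta=2\pi/k$ then gives $\cos^k(2\pi/k)\ge1$, which forces $k=2$. Hence $\sigma^2=2c>0$, and the theorem is proved. ∎

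## Appendix. Two complements

The first fact below is built into the definition of $\omega$ in [NR], and the second is mentioned in their proof. Neither is part of the statement of their theorem. Both follow from the lemma.

### A. The limit $\omega$ exists

Fix $A\in\mathcal U_S$ with $S\ne\varnothing$, and fix $\beta_1\in(\beta,\beta_0)$. For complex $|\zeta|\le\beta_1$, the operators $-\zeta\Phi(B)$ satisfy the hypothesis of the lemma, with $\varphi=\tau$ and with a fixed margin. So the hypothesis still holds after adding one more operator $sA$ with $|s|\le s_0$, where $s_0>0$ does not depend on $V$ or $\zeta$. By (1),
$$\bigl|\tau(e^{sA-\zeta H_V})/\tau(e^{-\zeta H_V})-1\bigr|\le1.$$

Put $\Psi(K)=\tau(Ae^{-K})/\tau(e^{-K})$. By cyclicity of the trace, the $s$-derivative of the ratio above at $s=0$ is $\Psi(\zeta H_V)$. Cauchy's estimate gives $|\Psi(\zeta H_V)|\le1/s_0$ for $|\zeta|\le\beta_1$. Since $\omega_V(A)=\Psi(\beta H_V)$, it suffices to show that each $\zeta$-derivative at $0$ converges as $V\uparrow\mathbb Z^d$.

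The $n$th derivative is $\sum_{B_1,\dots,B_n\subseteq V}c(B_1,\dots,B_n)$, where
$$
c(B_1,\dots,B_n)=\partial_{s_1}\cdots\partial_{s_n}\Psi\Bigl(\sum_ks_k\Phi(B_k)\Bigr)\Big|_{s_1=\dots=s_n=0}.
$$
The quotient rule gives $|c|\le C_n\|A\|\prod_k\|\Phi(B_k)\|$, with $C_n$ depending only on $n$.

Moreover, $c=0$ unless the $B_k$ can be ordered so that each meets $S$ or an earlier one. Indeed, otherwise some nonempty group of them is disjoint from $S$ and from all the others, and that group cancels from the quotient $\Psi$.

In such an ordering, $B_k$ must contain one of at most $|S|\prod_{l<k}(1+|B_l|)$ given sites. Summing successively over $B_n,\dots,B_1$ bounds the sum of $|c|$ over all $n$-tuples in $\mathbb Z^d$ by
$$
n!\,C_n\|A\|\Bigl(|S|\sum_{B\ni0}(1+|B|)^n\|\Phi(B)\|\Bigr)^n<\infty .
$$
So each derivative converges. The limit $\omega$ does not depend on how $V$ exhausts $\mathbb Z^d$, and is therefore translation invariant. ∎

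### B. The variance is the sum of the correlations

Put $c_x=\omega(X_0X_x)-\omega(X_0)^2$. We show that $\sigma^2=\sum_xc_x$, with absolute convergence.

Let $Y=\sum_{x\in K}\operatorname{sign}(c_x)X_x$, where $K$ is finite and $0\notin K$. For $|w|,|z|<\delta$, the argument of Step 1 shows that
$$A\mapsto\tau(e^{wX_0+zY}A)/\tau(e^{wX_0+zY})$$
is a $\kappa$-product functional. For this functional, $\partial_w\partial_z\log Z(P(V))$ at $w=z=0$ is the covariance of $X_0$ and $Y$ in $\omega_V$.

Deleting the sets that contain $0$ makes $Z$ independent of $w$. By (1), it changes $\log Z$ by an analytic function bounded by $a$. Cauchy's estimate therefore bounds the covariance by $a/\delta^2$. Letting first $V$ and then $K$ grow gives $\sum_{x\ne0}|c_x|\le a/\delta^2$. Finally, by dominated convergence,
$$
F_\Lambda''(0)=\sum_xc_x\,\frac{|\Lambda\cap(\Lambda+x)|}{|\Lambda|}\longrightarrow\sum_xc_x .\qquad∎
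$$

## References

[Ba] A. Barvinok, *On the zeros of partition functions with multi-spin interactions*, Ann. Inst. Henri Poincaré D, doi:10.4171/aihpd/228.

[Br] W. Bryc, *A remark on the connection between the large deviation principle and the central limit theorem*, Statist. Probab. Lett. 18 (1993), 253–256.

[D] R. L. Dobrushin, *Estimates of semi-invariants for the Ising model at low temperatures*, Amer. Math. Soc. Transl. Ser. 2, 177 (1996), 59–81.

[DMNS] W. De Roeck, C. Maes, K. Netočný and M. Schütz, *Locality and nonlocality of classical restrictions of quantum spin systems with applications to quantum large deviations and entanglement*, J. Math. Phys. 56 (2015), 023301.

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[EL] P. Erdős and L. Lovász, *Problems and results on 3-chromatic hypergraphs and some related questions*, in Infinite and Finite Sets, North-Holland, 1975, 609–627.

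[HMS] A. Harrow, S. Mehraban and M. Soleimanifar, *Classical algorithms, correlation decay, and complex zeros of partition functions of quantum many-body systems*, STOC 2020; arXiv:1910.09071.

[K] B. T. Kiani, *Sharp universal death of entanglement threshold for Pauli Hamiltonians*, arXiv:2609.30149.

[KP] R. Kotecký and D. Preiss, *Cluster expansion for abstract polymer models*, Comm. Math. Phys. 103 (1986), 491–498.

[KYL] A. D. Kim, T. H. Yang and J. Y. Lee, *High-temperature Gibbs states are uniformly Markovian and trivial*, arXiv:2611.26626.

[LR] M. Lenci and L. Rey-Bellet, *Large deviations in quantum lattice systems: one-phase region*, J. Stat. Phys. 119 (2005), 715–746.

[Ma] J. Marcinkiewicz, *Sur une propriété de la loi de Gauss*, Math. Z. 44 (1939), 612–618.

[MM] R. L. Mann and R. M. Minko, *Algorithmic cluster expansions for quantum problems*, arXiv:2306.08974.

[MS] M. Michelen and J. Sahasrabudhe, *Anti-concentration of random variables from zero-free regions*, arXiv:2102.07699.

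[NF] Nguyen Tong Xuan and R. Fernández, *High-temperature cluster expansion for classical and quantum spin lattice systems with multi-body interactions*, arXiv:2307.10742.

[NR] K. Netočný and F. Redig, *Large deviations for quantum spin systems*, J. Stat. Phys. 117 (2004), 521–547; arXiv:math-ph/0404018.

[OR] Y. Ogata and L. Rey-Bellet, *Ruelle–Lanford functions for quantum spin systems*, arXiv:1009.4491.

[PZC] H. Putterman, A. Zlokapa and J. Cotler, *When quantum thermal states look classical*, arXiv:2607.28536.

[SS] A. D. Scott and A. D. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005), 1151–1261.
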